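\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\let\leq\leqslant
\let\geq\geqslant

\title{A Caro-Wei bound for induced forests in sparse bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One side of an $n$-vertex bipartite graph is an induced forest with at least $n/2$ vertices. Alon (2003) showed that if the average degree is at most $d$, then there is an induced forest with at least $(\frac12+\mu)n$ vertices for some $\mu=\mu(d)>0$, and raised the problem of estimating the optimal $\mu(d)$. His upper bound is $2^{-\Omega(\sqrt d)}$, while Conlon, Fox, and Sudakov (2014) proved the lower bound $2^{-O(d\log d)}$.

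We improve both bounds and show that $\mu(d)=2^{-\Theta(d)}$. The lower bound comes from an inequality of Caro-Wei type: If $I$ is an independent set in a graph $G$, then $G$ has an induced forest of stars with at least $|I|+\sum_{v\notin I}e^{-d(v)}$ vertices. We also show that for bipartite graphs of maximum degree $\Delta$ the optimal gain over $\frac12$ is $\Theta(1/\Delta^2)$. Thus a bound of Alon, Mubayi, and Thomas (2001) is tight up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs only. We write $d(v)$ for the degree of a vertex $v$, $\alpha(G)$ for the independence number of a graph $G$, and $a(G)$ for the largest number of vertices in an induced forest of $G$. A \emph{forest of stars} is a graph whose components are all of the form $K_{1,t}$ with $t\geq 0$.

Caro~\cite{Caro} and Wei~\cite{Wei} proved that $\alpha(G)\geq\sum_{v}\frac1{d(v)+1}$ for every graph $G$. Alon, Kahn, and Seymour~\cite{AKS} obtained the analogous inequality $a(G)\geq\sum_v\min\{1,\frac2{d(v)+1}\}$ for forests. In a bipartite graph with large degrees these inequalities say very little, since the larger side already contains half of the vertices. The question there is by how much one can beat one half. For instance, Akiyama and Watanabe~\cite{AW} conjectured that $a(G)\geq\frac58|V(G)|$ when $G$ is bipartite and planar.

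Motivated by this conjecture, Alon~\cite{Alon} studied what follows from sparsity alone. Let $\mu(d)$ be the largest real number such that
\[
a(G)\geq\left(\tfrac12+\mu(d)\right)|V(G)|
\]
for every bipartite graph $G$ of average degree at most $d$. He proved that $\mu(d)$ is positive, and more precisely the following.

\begin{theorem}[Alon~\cite{Alon}]\label{thm:Alon}
There are constants $b,b'>0$ such that $e^{-bd^2}\leq\mu(d)\leq e^{-b'\sqrt d}$ for all large $d$.
\end{theorem}

The gap between these two bounds is the subject of this paper.

\begin{problem}[Alon~\cite{Alon}]\label{prob}
How fast does $\mu(d)$ tend to $0$?
\end{problem}

Conlon, Fox, and Sudakov~\cite{CFS} raised the lower bound to $d^{-O(d)}$. We are not aware of any further progress on either side, so that $\log(1/\mu(d))$ was only known to lie between $\Omega(\sqrt d)$ and $O(d\log d)$.

We begin with an inequality that holds in every graph. It has the shape of the Caro-Wei bound, except that it counts vertices on top of a given independent set.

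\begin{theorem}\label{thm:CW}
Let $I$ be an independent set of a graph $G$. Then $G$ has an induced forest of stars with at least
\[
|I|+\sum_{v\in V(G)-I}e^{-d(v)}
\]
vertices.
\end{theorem}

Apply Theorem~\ref{thm:CW} to each of the two sides of a bipartite graph and add up. This gives $2a(G)\geq|V(G)|+\sum_ve^{-d(v)}$, and hence $\mu(d)\geq\frac12e^{-d}$ by convexity. Exponentially small weights may look wasteful next to those of Caro and Wei. However, we will see that $e$ cannot be replaced by any base smaller than $3^{1/3}$, even if $I$ is a maximum independent set and arbitrary forests are allowed. The graphs showing this also give the upper bound in our main result, which determines the order of $\log(1/\mu(d))$ and thereby answers Problem~\ref{prob}.

\begin{theorem}\label{thm:average}
For every real $d\geq3$,
\[
\frac{e^{-d/2}}{7d^4}\;\leq\;\mu(d)\;\leq\;3^{-d/6}.
\]
In particular, $\mu(d)=2^{-\Theta(d)}$.
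\end{theorem}

We do not determine the constant in the exponent. Theorem~\ref{thm:average} places it between $\frac{\ln3}{6}\approx0.18$ and $\frac12$.

Our approach to the lower bound has a parallel in the work of Joret and Petit~\cite{JP} on induced linear forests and forests of stars. They found that these problems have no single best bound in terms of the degrees. There is instead a family of bounds with a parameter $\varepsilon$, which trades the weight of the leaves against the weight of their neighbors of high degree, and the right $\varepsilon$ depends on the degree sequence. They prove these bounds by setting the leaves aside and working with a partition of the remaining vertices. For linear forests this goes through a local strengthening, in which the weight of a vertex may depend on the degrees of its neighbors.

The same kind of trade-off is present here. In a bipartite graph with sides $A$ and $B$, keep each vertex of $B$ with probability $\varepsilon$, and delete the vertices of $A$ with two or more kept neighbors. This shows that
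\begin{equation}\label{eq:family}
a(G)\geq\varepsilon|B|+\sum_{u\in A}f_\varepsilon(d(u)),\qquad\text{where } f_\varepsilon(d)\coloneqq\PP\bigl(\mathrm{Bin}(d,\varepsilon)\leq1\bigr).
\end{equation}
For any one value of $\varepsilon$, the bound~\eqref{eq:family} can be spoiled by vertices of degree about $1/\varepsilon$. A sparse graph cannot afford such vertices for all values at once, and Theorem~\ref{thm:CW} is proved by averaging over the parameter. A local strengthening (Theorem~\ref{thm:local}) then halves the exponent. Following~\cite{JP}, it lets the weights depend on the degrees of the neighbors. Let us add that a choice of degree scale also underlies the bounds in~\cite{Alon,CFS}, and that summing over scales is a standard way to get lower bounds for dispersers and superconcentrators~\cite{RT}.

The situation changes when the maximum degree is bounded. Define $\mu^*(\Delta)$ in the same way as $\mu(d)$, for bipartite graphs of maximum degree at most $\Delta$.

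\begin{theorem}[Alon, Mubayi, and Thomas~\cite{AMT}]\label{thm:AMT}
Every connected $n$-vertex graph $G$ of maximum degree $\Delta\geq3$ satisfies $a(G)\geq\alpha(G)+\frac{n-\alpha(G)}{(\Delta-1)^2}$.
\end{theorem}

Hence $\mu^*(\Delta)=\Omega(1/\Delta^2)$. Random regular bipartite graphs give $\mu^*(\Delta)=O(\log\Delta/\Delta^2)$ (see~\cite{AMT}), and to our knowledge this logarithmic gap has remained open. By analogy with independent sets in triangle-free graphs, one might expect the logarithm to be real. Our last result shows that it is not.

\begin{theorem}\label{thm:max}
For every sufficiently large $\Delta$, there are connected bipartite graphs $G$ of maximum degree at most $\Delta$ and of arbitrarily large order $n$ such that
\[
\alpha(G)=\frac n2\qquad\text{and}\qquad a(G)\leq\left(\frac12+\frac{2^{13}}{\Delta^2}\right)n.
\]
In particular, $\mu^*(\Delta)=\Theta(1/\Delta^2)$.
\end{theorem}

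No attempt was made to optimize the constant. The main ingredient is Lemma~\ref{lem:plane}, which we call the \emph{Plane Lemma}. It replaces random neighborhoods by random lines in many small projective planes. Two lines of a plane always meet, and this is what removes the logarithm.

Section~\ref{sec:stars} contains the proof of Theorem~\ref{thm:CW}. Theorem~\ref{thm:average} is proved in Section~\ref{sec:average}. In Section~\ref{sec:max} we derive Theorem~\ref{thm:max} from the Plane Lemma, whose proof is given in Section~\ref{sec:plane}.

\section{Forests of stars}\label{sec:stars}

We prove a slightly stronger form of Theorem~\ref{thm:CW}, in which the leaves that belong to the independent set cost nothing. Here a \emph{leaf} is a vertex of degree $1$.

\begin{lemma}\label{lem:threshold}
Let $G$ be a graph and let $(A,B)$ be a partition of $V(G)$ such that $A$ is independent. For $v\in B$, let $d^*(v)$ be the number of neighbors of $v$, not counting the leaves that are in $A$. Then $G$ has an induced forest of stars with at least $|A|+\sum_{v\in B}e^{-d^*(v)}$ vertices.
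\end{lemma}

Since $d^*(v)\leq d(v)$, Theorem~\ref{thm:CW} follows by taking $A=I$.

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $\HH$ be the family, with repetitions allowed, that consists of the set $N(u)$ for each $u\in A$ of degree at least $2$, and of the set $\{v,v'\}$ for each edge $vv'$ of $G[B]$. Every member of $\HH$ is a subset of $B$ of size at least $2$, and every $v\in B$ lies in exactly $d^*(v)$ members. For $T\subseteq B$, let $c(T)$ be the number of members of $\HH$ that contain at least two vertices of $T$.

\begin{claim}\label{cl:delete}
For every $T\subseteq B$, the graph $G$ has an induced forest of stars with at least $|A|+|T|-c(T)$ vertices.
\end{claim}

\begin{proof}
From $G[A\cup T]$, delete every vertex of $A$ with at least two neighbors in $T$, and one end of every edge of $G[T]$. At most $c(T)$ vertices are deleted. In the resulting graph every edge has an end in $A$, and every vertex of $A$ has degree at most $1$. Thus it is a forest of stars.
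\end{proof}

We now choose $T$ at random. Let $\theta$ and $x_v$ ($v\in B$) be independent and uniformly distributed in $(0,1]$, and set
\[
w_v\coloneqq e^{-d^*(v)},\qquad y_v\coloneqq\frac{w_v}{x_v},\qquad T\coloneqq\{v\in B: y_v\geq\theta\}.
\]
We call $y_v$ the \emph{score} of $v$. Note that
\begin{equation}\label{eq:tail}
\PP(y_v\geq z)=\min\{1,w_v/z\}\qquad\text{for every } z>0.
\end{equation}
Thus $w_v/\theta$ plays the role of $\varepsilon$ in~\eqref{eq:family}. Since $0<w_v\leq1$, we get
\begin{equation}\label{eq:marginal}
\PP(v\in T)=\int_0^1\min\{1,w_v/z\}\,dz=w_v+w_v\ln\frac1{w_v}=\bigl(1+d^*(v)\bigr)w_v.
\end{equation}

The next claim is the familiar comparison between a second-price auction and posted prices, see~\cite{Myerson}.

\begin{claim}\label{cl:second}
$\PP(|S\cap T|\geq2)\leq\sum_{v\in S}w_v$ for every $S\in\HH$.
\end{claim}

\begin{proof}
Let $s$ be the second largest score in $S$. Then $|S\cap T|\geq2$ if and only if $\theta\leq s$. As $\theta$ is independent of $s$, this has probability $\EE[\min\{1,s\}]\leq\EE[s]$.

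For $v\in S$, let $z_v$ be the largest score in $S-\{v\}$. If $v$ has the largest score in $S$, then $y_v\geq z_v=s$. Hence
\[
s\leq\sum_{v\in S}z_v\,\mathbf 1[y_v\geq z_v].
\]
The variable $z_v$ is independent of $y_v$. By~\eqref{eq:tail}, the term of $v$ therefore has expectation $\EE[z_v\min\{1,w_v/z_v\}]\leq w_v$. The claim follows.
\end{proof}

Summing Claim~\ref{cl:second} over $\HH$ gives $\EE[c(T)]\leq\sum_{v\in B}d^*(v)w_v$. Together with~\eqref{eq:marginal}, this yields
\[
\EE\bigl[|T|-c(T)\bigr]\geq\sum_{v\in B}w_v.
\]
Some outcome $T$ attains at least this value, and Claim~\ref{cl:delete} completes the proof.
\end{proof}

\section{Bounded average degree}\label{sec:average}

The bound $\mu(d)\geq\frac12e^{-d}$ pays for every edge twice, once at each end. The following local version of Theorem~\ref{thm:CW} only charges for edges going from a vertex of low degree to a vertex of high degree. For an integer $D$, let $d_{>D}(v)$ be the number of neighbors of $v$ whose degree exceeds $D$.

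\begin{theorem}\label{thm:local}
Let $I$ be an independent set of a graph $G$, let $D\geq2$ be an integer, and let $L$ be the set of vertices outside $I$ of degree at most $D$. Then $G$ has an induced forest of stars with at least
\[
|I|+\frac1{D^2}\sum_{v\in L}e^{-d_{>D}(v)}
\]
vertices.
\end{theorem}

\begin{proof}
Say that two vertices of $L$ are \emph{in conflict} if they are adjacent, or if they have a common neighbor in $I$ of degree at most $D$. Each neighbor of a vertex $v\in L$ accounts for at most $D-1$ conflicts of $v$, so $v$ is in conflict with at most $D(D-1)<D^2$ vertices. By greedy coloring, $L$ can be split into $D^2$ sets without conflicts. One of them, say $B$, satisfies
\[
\sum_{v\in B}e^{-d_{>D}(v)}\geq\frac1{D^2}\sum_{v\in L}e^{-d_{>D}(v)}.
\]
Let $G'\coloneqq G[I\cup B]$ and $v\in B$. All neighbors of $v$ in $G'$ are in $I$, and those of degree at most $D$ in $G$ are leaves of $G'$. Hence $d^*(v)\leq d_{>D}(v)$, where $d^*$ refers to $G'$ and the partition $(I,B)$, and $d_{>D}$ refers to $G$. Now apply Lemma~\ref{lem:threshold} to $G'$.
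\end{proof}

For $D=\Delta$, Theorem~\ref{thm:local} is Theorem~\ref{thm:AMT} with $\Delta^2$ in place of $(\Delta-1)^2$. In particular, $\mu^*(\Delta)\geq\frac1{2\Delta^2}$ for all $\Delta\geq2$.

We turn to the construction for the upper bound. It is a bipartite relative of the closures of trees that serve as standard examples in improper coloring~\cite{Wood}. Let $G_0$ be the graph with no vertices. For $k\geq1$, take three disjoint copies of $G_{k-1}$, each with its sides labeled \emph{left} and \emph{right}. Add three new left vertices and three new right vertices, which we call the \emph{roots}. Join every root to all vertices of the opposite side, roots included. The resulting bipartite graph is $G_k$. For example, $G_1=K_{3,3}$.

\begin{lemma}\label{lem:tree}
For every $k\geq1$, the graph $G_k$ has $n_k=3(3^k-1)$ vertices, a perfect matching, and average degree at most $6k-3$. Moreover, $a(G_k)\leq n_k/2+1$.
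\end{lemma}

\begin{proof}
We use induction on $k$. The number of vertices is as stated since $n_0=0$ and $n_k=3n_{k-1}+6$. A perfect matching is obtained by matching the roots among themselves and using a perfect matching in each copy.

Let $m_k$ be the number of edges. We show that $m_k\leq(3k-\frac32)n_k$. This holds for $k=1$. For $k\geq2$, each of the $3n_{k-1}$ vertices of the copies is joined to three roots, so
\[
m_k=3m_{k-1}+9n_{k-1}+9\leq\left(3k-\tfrac32\right)3n_{k-1}+9\leq\left(3k-\tfrac32\right)n_k.
\]

Now let $F$ be an induced forest of $G_k$, and let $R$ be the set of roots in $F$. Call a copy of $G_{k-1}$ \emph{rich} if more than half of its vertices are in $F$, and let $j$ be the number of rich copies. (For $k=1$ we have $j=0$.) By induction,
\[
|V(F)|\leq3\cdot\frac{n_{k-1}}2+j+|R|=\frac{n_k}2-3+j+|R|.
\]
It remains to show that $j+|R|\leq4$. Observe that every rich copy contains an edge of $F$, because it has a perfect matching.

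{\bf Case 1: $j=0$.} The set $R$ induces a forest in $K_{3,3}$, so $|R|\leq4$.

{\bf Case 2: $j=1$.} A left root and a right root would form a $4$-cycle with an edge of $F$ in the rich copy. Thus $R$ lies in one side, and $|R|\leq3$.

{\bf Case 3: $j\in\{2,3\}$.} As in Case~2, the set $R$ lies in one side. Two rich copies provide two vertices of $F$ in the other side, and these would form a $4$-cycle with any two vertices of $R$. Thus $|R|\leq1$.

In all cases $j+|R|\leq4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
For the upper bound, let $k\coloneqq\lfloor(d+3)/6\rfloor$, so that $k\geq1$ and $k>d/6-1/2$. By Lemma~\ref{lem:tree}, the graph $G_k$ has average degree at most $d$, and therefore $\mu(d)\leq1/n_k$. Finally,
\[
n_k\geq2\cdot3^k>\frac2{\sqrt3}\cdot3^{d/6}>3^{d/6}.
\]

For the lower bound, let $G$ be a bipartite graph with $n$ vertices and at most $dn/2$ edges. Let $D\coloneqq\lfloor d^2\rfloor$, and let $U$ be the set of vertices of degree at most $D$. Applying Theorem~\ref{thm:local} with each of the two sides as $I$ and adding up, we obtain
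\begin{equation}\label{eq:both}
2a(G)\geq n+\frac1{d^4}\sum_{v\in U}e^{-d_{>D}(v)}.
\end{equation}
Every vertex outside $U$ has degree more than $d^2$, so $|U|\geq(1-1/d)n\geq2n/3$. The sum $\sum_{v\in U}d_{>D}(v)$ counts the edges with exactly one end in $U$, and so it is at most $dn/2$. Hence the average of $d_{>D}(v)$ over $U$ is at most
\[
\frac{d/2}{1-1/d}=\frac d2+\frac d{2(d-1)}\leq\frac d2+\frac34.
\]
By convexity, the sum in~\eqref{eq:both} is at least $\frac{2n}3e^{-d/2-3/4}$. As $3e^{3/4}<7$, it follows that
\[
a(G)\geq\frac n2+\frac{e^{-d/2}}{7d^4}\,n.\qedhere
\]
\end{proof}

The graphs $G_k$ also justify our remark on the base in Theorem~\ref{thm:CW}. Suppose that $f:\N\to[0,1]$ satisfies $a(G)\geq|I|+\sum_{v\notin I}f(d(v))$ for every graph $G$ and every maximum independent set $I$ of $G$. The left side of $G_k$ is a maximum independent set, since $G_k$ has a perfect matching. The $3^k$ right vertices in the copies of $G_1$ inside $G_k$ all have degree $3k$. Hence Lemma~\ref{lem:tree} gives $f(3k)\leq3^{-k}$ for every $k\geq1$.

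\section{Bounded maximum degree}\label{sec:max}

Given a bipartite graph $H$ with sides $A$ and $B$ and a set $T\subseteq B$, let $N^{(2)}_H(T)$ be the set of vertices of $A$ with at least two neighbors in $T$. The next lemma shows that this set is small whenever $T$ is part of a large induced forest.

\begin{lemma}\label{lem:double}
Let $H$ be a bipartite graph with sides $A$ and $B$. Let $X\subseteq A$ and $T\subseteq B$ be such that $H[X\cup T]$ is a forest and $|X|+|T|>|A|$. Then $|N^{(2)}_H(T)|<2|T|$.
\end{lemma}

\begin{proof}
Let $X'\coloneqq X\cap N^{(2)}_H(T)$. The set $T$ is not empty, so the forest $H[X'\cup T]$ has fewer than $|X'|+|T|$ edges. It has at least $2|X'|$ edges, and thus $|X'|<|T|$. The other vertices of $N^{(2)}_H(T)$ are in $A-X$, and $|A-X|<|T|$ by assumption.
\end{proof}

Our aim is thus to make $N^{(2)}_H(T)$ large for all sets $T$ that are not too small. The Plane Lemma does this for the sets whose size lies in a given window.

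\begin{lemma}[Plane Lemma]\label{lem:plane}
Let $q\geq2^{60}$ be a prime power and let $Q\coloneqq q^2+q+1$. Let $A$ and $B$ be disjoint sets of size $N$, where $N$ is a positive multiple of $8Q$. Then there is an $8(q+1)$-regular bipartite graph $H$ with sides $A$ and $B$ such that
\[
|N^{(2)}_H(T)|>2|T|\qquad\text{for every } T\subseteq B \text{ with } \frac NQ\leq|T|\leq\frac{4N}Q.
\]
\end{lemma}

Sets of linear size are handled by a standard expander, for which we include the short argument.

\begin{lemma}\label{lem:expander}
Let $0<\tau<1$, and let $A$ and $B$ be disjoint sets of size $N\geq12/\tau$. There is a bipartite graph $H$ with sides $A$ and $B$, of maximum degree at most $\lceil32/\tau^2\rceil$, such that $H[X\cup T]$ contains a cycle whenever $X\subseteq A$ and $T\subseteq B$ both have size at least $\tau N$.
\end{lemma}

\begin{proof}
Let $k\coloneqq\lfloor\tau N/3\rfloor$, so that $k\geq\tau N/4$. Let $H$ be the union of $\lceil32/\tau^2\rceil$ independent uniformly random perfect matchings between $A$ and $B$. Fix a $k$-subset of $A$ and a $k$-subset of $B$. One matching has no edge between them with probability at most $(1-k/N)^k\leq e^{-\tau^2N/16}$. Thus $H$ has no such edge with probability at most $e^{-2N}$. There are at most $4^N<e^{2N}$ pairs of subsets, so we can fix $H$ with an edge between every $k$-subset of $A$ and every $k$-subset of $B$.

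Suppose that $H[X\cup T]$ is a forest with $|X|,|T|\geq\tau N$. After deleting vertices, we may assume that $|X|=|T|=3k$. The forest has fewer than $6k$ edges, so the $k$ vertices of $X$ of smallest degree in it are incident with fewer than $2k$ of its edges. Hence more than $k$ vertices of $T$ are adjacent to none of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max} assuming Lemma~\ref{lem:plane}]
Let $Q_j\coloneqq4^j+2^j+1$ and $\tau\coloneqq4/Q_{60}$. Let $J$ be the integer with $64\cdot2^J\leq\Delta<128\cdot2^J$. As $\Delta$ is sufficiently large, we may assume that $J\geq60$. Let $N\geq12/\tau$ be any multiple of $8\prod_{j=60}^JQ_j$, and let $A$ and $B$ be disjoint sets of size $N$. Let $G$ be the simple bipartite graph with sides $A$ and $B$ that is the union of the following graphs:
\begin{itemize}
\item for $60\leq j\leq J$, a graph $H_j$ given by Lemma~\ref{lem:plane} with $q=2^j$;
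\item for $60\leq j\leq J$, a graph $H_j'$ given by the same lemma with the roles of $A$ and $B$ exchanged;
\item a graph $H^*$ given by Lemma~\ref{lem:expander};
\item a cycle of length $2N$ alternating between $A$ and $B$.
\end{itemize}
Let $n\coloneqq2N$. Because of the last item, $G$ is connected and $\alpha(G)=n/2$. The maximum degree of $G$ is at most
\[
\sum_{j=60}^J16(2^j+1)+\left\lceil\frac{32}{\tau^2}\right\rceil+2\;\leq\;32\cdot2^J+16J+\left\lceil\frac{32}{\tau^2}\right\rceil+2.
\]
Since $\tau$ is an absolute constant, this is at most $64\cdot2^J\leq\Delta$ when $\Delta$ is large enough.

We claim that $a(G)<N+N/Q_J$. Suppose not, and let $X\subseteq A$ and $T\subseteq B$ be such that $G[X\cup T]$ is a forest and $|X|+|T|\geq N+N/Q_J$. Then $X\cup T$ induces a forest in each of the graphs listed above. We may assume that $|T|\leq|X|$; otherwise, exchange the roles of $A$ and $B$ and use $H_j'$ in place of $H_j$ below.

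Since $|X|\leq N$, we have $|T|\geq N/Q_J$. For $60\leq j\leq J$, Lemma~\ref{lem:double} gives $|N^{(2)}_{H_j}(T)|<2|T|$, so $|T|$ is not in the interval $[N/Q_j,4N/Q_j]$. As $Q_{j+1}\leq4Q_j$, these intervals cover $[N/Q_J,4N/Q_{60}]$. It follows that $|X|\geq|T|>\tau N$. But then $H^*[X\cup T]$ contains a cycle, a contradiction. This proves the claim.

We conclude that
\[
\frac{a(G)}n-\frac12<\frac1{2Q_J}<\frac1{2\cdot4^J}<\frac{2^{13}}{\Delta^2}.
\]
Together with the bound $\mu^*(\Delta)\geq\frac1{2\Delta^2}$ from Section~\ref{sec:average}, this shows that $\mu^*(\Delta)=\Theta(1/\Delta^2)$.
\end{proof}

\section{Proof of the Plane Lemma}\label{sec:plane}

Recall that a projective plane of order $q$ exists for every prime power $q$. It has $Q$ points and $Q$ lines, every line has $q+1$ points, every point is on $q+1$ lines, and any two lines have a common point. Combining such a geometry with random choices is a common device in Ramsey theory, see for instance~\cite{DR}.

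Here is the idea. We place $N/Q$ planes in $A$, and every vertex of $B$ receives eight random lines as its neighborhood. A set $T$ with at least $N/Q$ vertices receives many more lines than there are planes, so most of its lines meet another one. If $N^{(2)}_H(T)$ is small, then most of these lines must pass through one small set of points. This is unlikely enough for a union bound.

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
Split $A$ into eight \emph{layers} of size $N/8$. Split each layer into $N/(8Q)$ sets of size $Q$, and make each of these sets the point set of a projective plane of order $q$. There are $N/Q$ planes in total, and each layer contains $N/8$ lines. Take eight copies of every line, and call the copies \emph{slots}. Each layer then has exactly $N$ slots.

For $i\in\{1,\dots,8\}$, let $\pi_i$ be a uniformly random bijection from $B$ to the slots of the $i$th layer, with the eight bijections independent. Let $H$ be the graph in which every $v\in B$ is joined to all points of $\pi_1(v),\dots,\pi_8(v)$. The layers are disjoint, so every vertex of $B$ has degree $8(q+1)$. Every point of $A$ lies in $8(q+1)$ slots, and these are assigned to distinct vertices of $B$. Thus $H$ is $8(q+1)$-regular.

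Fix an integer $s$ with $N/Q\leq s\leq4N/Q$, a set $T\subseteq B$ of size $s$, and a set $Y\subseteq A$ of size $2s$. Call a pair $(v,i)\in T\times\{1,\dots,8\}$ \emph{caught} if the slot $\pi_i(v)$ contains a point of $Y$.

\begin{claim}\label{cl:caught}
If $N^{(2)}_H(T)\subseteq Y$, then at least $7s$ pairs are caught.
\end{claim}

\begin{proof}
Suppose that $\pi_i(v)$ and $\pi_i(v')$ belong to the same plane, where $v$ and $v'$ are distinct vertices of $T$. The two slots are copies of lines of this plane, possibly of the same line, so they have a common point. This point is in $N^{(2)}_H(T)\subseteq Y$, and hence $(v,i)$ is caught.

Consequently, each plane contains the slot of at most one pair that is not caught. There are $8s$ pairs and only $N/Q\leq s$ planes.
\end{proof}

\begin{claim}\label{cl:prob}
The probability that at least $7s$ pairs are caught is at most $2^{8s}(64/q)^{7s}$.
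\end{claim}

\begin{proof}
In any one layer, the number of slots that meet $Y$ is at most
\[
8(q+1)\cdot2s\leq\frac{64(q+1)N}Q\leq\frac{64}q\,N.
\]
Hence, for any $r$ given vertices of $T$, the probability that $\pi_i$ sends all of them to such slots is at most $(64/q)^r$. The bijections are independent, so any $7s$ given pairs are all caught with probability at most $(64/q)^{7s}$. There are at most $2^{8s}$ ways to choose these pairs.
\end{proof}

Suppose that $H$ does not have the required property. Then $|N^{(2)}_H(T)|\leq2s$ for some set $T\subseteq B$ whose size $s$ is in the given range. Since $2s\leq8N/Q\leq N$, the set $N^{(2)}_H(T)$ is contained in a set $Y\subseteq A$ of size exactly $2s$. For a given $s$, using $N/s\leq Q\leq2q^2$, the number of choices for $T$ and $Y$ is
\[
\binom Ns\binom N{2s}\leq\left(\frac{eN}s\right)^{3s}\leq\left(8e^3q^6\right)^s\leq\left(2^8q^6\right)^s.
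\]
By Claims~\ref{cl:caught} and~\ref{cl:prob}, the probability that $H$ fails is therefore at most
\[
\sum_{s\geq1}\left(2^8q^6\cdot2^8\cdot\frac{2^{42}}{q^7}\right)^s=\sum_{s\geq1}\left(\frac{2^{58}}q\right)^s\leq\sum_{s\geq1}4^{-s}<1.
\]
Thus some choice of $\pi_1,\dots,\pi_8$ gives a graph $H$ as required.
\end{proof}

\end{document}
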